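\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vm}{v_{\mathrm{max}}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathrm{loc}}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\step}[1]{\par\vspace{4pt}\noindent\textbf{#1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{The Local Limit of a Space-time Nonlocal Traffic Flow Model: General Kernels and Optimal Convergence Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax\footnotetext{\emph{2020 Mathematics Subject Classification.} 35L65, 35R09, 35B25, 90B20.}}
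{\let\thefootnote\relax\footnotetext{\emph{Key words.} Nonlocal traffic flow, time delay, singular limit, entropy dissipation, convergence rate.}}

\begin{abstract}
We study the local limit of the space-time nonlocal traffic flow model of Du, Huang, Scott and Shen. Convergence to the Lighthill-Whitham-Richards model was known for the exponential kernel, a restricted class of velocities, and data of bounded variation away from vacuum. We prove strong convergence of the averaged density for bounded measurable data and Lipschitz non-increasing velocities, under a single condition linking the kernel to the delay. For concave velocities this condition is also necessary for the model to preserve the physical density range. The density itself converges strongly if the velocity is $\mathbf{C}^1$ with negative derivative. For data of bounded variation and non-degenerate parameters we obtain the optimal rate $\ep^{1/2}$, with no convexity of the kernel. When the delay vanishes, the convergence theorem covers every bounded non-increasing kernel.
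\end{abstract}

\section{Introduction}

\subsection{The space-time nonlocal model}
This paper concerns the limit $\ep\to0$ in the traffic flow model
\begin{align}
&\partial_t\rho+\partial_x(\rho\, v(q))=0,\qquad (t,x)\in\Pi\doteq(0,\infty)\times\R, \label{eq:model1}\\
&q(t,x)=\int_0^\infty\rho(t-\gamma s,x+s)\,w_\ep(s)\,ds,\qquad w_\ep(s)=\ep^{-1}w(s/\ep), \label{eq:model2}
\end{align}
introduced by Du, Huang, Scott and Shen \cite{DHSS}. The unknown $\rho\in[0,1]$ is the density of vehicles. Drivers choose their speed according to an average $q$ of the density ahead, and information from distance $s$ reaches them with delay $\gamma s$, where $\gamma\ge0$. One prescribes past-time data and initial data,
\begin{equation}\label{eq:data}
\rho(t,x)=\rho_-(t,x)\quad\text{for }t<0,\qquad \rho(0,x)=\rho_0(x).
\end{equation}
By a \emph{solution} we mean a measurable function with values in $[0,1]$ that equals $\rho_-$ for $t<0$ and satisfies
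\[
\int_\Pi\rho\,\partial_t\varphi+\rho v(q)\,\partial_x\varphi\,dxdt+\int_\R\rho_0(x)\varphi(0,x)\,dx=0\qquad\forall\varphi\in\mathbf{C}^1_{\mathrm c}([0,\infty)\times\R).
\]

\subsection{Background and motivation}
The formal limit of \eqref{eq:model1}-\eqref{eq:data} is the Lighthill-Whitham-Richards (LWR) model \cite{LW,Richards}
\begin{equation}\label{eq:LWR}
\partial_tu+\partial_xf(u)=0,\qquad u(0,\cdot)=\rho_0,\qquad f(r)\doteq rv(r).
\end{equation}
Throughout, $u$ denotes its entropy solution. The main theorem of \cite{DHSS} gives $\Lloc$ convergence of the density to $u$ in the following setting. The kernel is $w(s)=e^{-s}$. The datum $\rho_0$ has bounded variation and is bounded away from zero, and $\rho_-(t,\cdot)=\rho_0$. The velocity is $\mathbf{C}^2$ and strictly decreasing, and with $\vm=v(0)$,
\begin{equation}\label{eq:old}
\gamma\le\frac1{3(\vm+\norm{v'}_\infty)},\qquad (1-2\gamma\norm{v'}_\infty)\min|v'|\ge(1+\gamma\vm)\norm{v''}_\infty .
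\end{equation}
The proof uses a total variation bound for an equivalent relaxation system, and no rate is given. The extension to other kernels and data is raised as a question at the end of \cite{DHSS}. We know of no later convergence result for $\gamma>0$.

Much more is known for $\gamma=0$, which is the model of Blandin and Goatin \cite{BG}. The exponential kernel was treated by Bressan and Shen \cite{BS1,BS2}. The total variation of $\rho$ can blow up near vacuum \cite{CCMS1}, and Coclite et al.\ \cite{CCDKP} avoided this by estimating $q$ instead. Colombo, Crippa, Marconi and Spinolo \cite{CCMS2} proved that $q\to u$ at the rate $\ep^{1/2}$ for BV data and convex kernels with finite first moment. They also showed that any strong limit of $q$ is the entropy solution, and that their total variation estimate can fail without convexity. De Nitti and Huang \cite{DH} deduced the convergence of $\rho$ for suitable convex kernels.

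Two recent works go beyond convexity, still with $\gamma=0$. Coclite, De Nitti and Huang \cite{CDH} obtain strong convergence of $q$ for $\mathbf{L}^1\cap\mathbf{L}^\infty$ data by compensated compactness. They assume that $f$ is affine on no interval, and that either $w'<0$ a.e.\ on $(0,\infty)$, or $w=\mathbf{1}_{[0,1]}$ and $v(r)=1-r$. Keimer and Pflug \cite{KP} obtain weak-$*$ convergence for all monotone kernels through the Hamilton-Jacobi formulation, with a quantitative estimate for convex or concave fluxes.

These arguments use the fact that, for $\gamma=0$, the average is taken in the direction in which the flux is differentiated. For $\gamma>0$ the two directions differ, and $q$ need not even be continuous.

\subsection{Assumptions on the model}

\noindent\textbf{Assumption 1.} \textit{The velocity $v$ is Lipschitz continuous and non-increasing on $[0,1]$, with $v(0)=\vm>0$ and $v(1)=0$. We write $L\doteq\norm{v'}_\infty$.}

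\vspace{4pt}\noindent
\textbf{Assumption 2.} \textit{The kernel $w:[0,\infty)\to[0,\infty)$ is non-increasing and right-continuous, with $\int_0^\infty w=1$. We write $w_0\doteq w(0)$ and fix $\beta\ge0$ such that $w'\le-\beta w$ as measures on $(0,\infty)$.}

\vspace{4pt}
The choice $\beta=0$ is always possible. The only condition on the delay is
\begin{equation}\label{eq:cond}
\gamma Lw_0\le\beta .
\end{equation}
It is one of the two restrictions on $\gamma$ in the existence theory of \cite{DHSS}, and it is void when $\gamma=0$. It reads $\gamma L\le1$ for the kernel $e^{-s}$, $\gamma L\le\frac12$ for the kernel $2(1-s)\mathbf{1}_{[0,1)}$, and $\gamma L\le\frac38$ for the non-convex kernel $\frac23(2-s)\mathbf{1}_{[0,1)}$.

We call the data \emph{admissible} for a given $\ep$ if $\rho_-$ and $\rho_0$ are measurable with values in $[0,1]$ and
\begin{equation}\label{eq:adm}
z_0\doteq\rho_0\,(1+\gamma v(q_0))\le1\quad\text{a.e.},\qquad q_0(x)\doteq\int_0^\infty\rho_-(-\gamma s,x+s)w_\ep(s)\,ds .
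\end{equation}
This constraint is also imposed in \cite{DHSS}. It holds for every $\ep$ if $\rho_0\le(1+\gamma\vm)^{-1}$; see also Remark~\ref{rem:alldata}.

\subsection{Main results}
We first need well-posedness for data with no regularity.

\begin{theorem}\label{thm:wp}
Let Assumptions 1 and 2 and \eqref{eq:cond} hold. For admissible data, the problem \eqref{eq:model1}-\eqref{eq:data} has exactly one solution, and $\rho(1+\gamma v(q))\le1$ a.e.\ in $\Pi$. If moreover $\rho_-\ge a$ and $z_0\ge a(1+\gamma v(a))$ for some $a\in[0,1]$, then $\rho\ge a$.
\end{theorem}

We denote this solution and its average by $\rho^\ep$ and $q^\ep$. Our main result is the following.

\begin{theorem}\label{thm:limit}
Let Assumptions 1 and 2 and \eqref{eq:cond} hold. Suppose that the data are admissible for all small $\ep$, and that $\rho_-(t,\cdot)\to\rho_0$ in $\Lloc(\R)$ as $t\uparrow0$. Then, as $\ep\to0$:
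\begin{enumerate}
\item[(i)] $q^\ep\to u$ in $\Lloc([0,\infty)\times\R)$, and $\rho^\ep\rightharpoonup u$ weakly-$*$ in $\mathbf{L}^\infty(\Pi)$.
\item[(ii)] $\rho^\ep\to u$ in $\Lloc([0,\infty)\times\R)$, provided that $v\in\mathbf{C}^1([0,1])$, $v'<0$ on $(0,1)$, and the measure $w'$ is not purely singular. The last requirement is automatic if $\gamma>0$.
\end{enumerate}
\end{theorem}

Compared with \cite{DHSS}, this removes the exponential form of the kernel, the BV bound, the positive lower bound, both conditions in \eqref{eq:old}, and the restriction to time-independent past data.

The theorem also goes beyond the results quoted above for $\gamma=0$, where $v(1)=0$ can be arranged by a Galilean change of variables. In that case part (i) gives strong convergence for every bounded non-increasing kernel and every Lipschitz non-increasing velocity. This includes $w=\mathbf{1}_{[0,1)}$ with nonlinear $v$, and fluxes with affine pieces.

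Under stronger hypotheses the convergence can be quantified.

\begin{theorem}\label{thm:rate}
Let Assumptions 1 and 2 hold with $\gamma Lw_0<\beta$, and let $v\in\mathbf{C}^{1,1}([0,1])$ with $v'<0$ on $[0,1]$. Suppose that $\mathrm{TV}(\rho_0)\le K_0$ and $\norm{\rho_-(t,\cdot)-\rho_0}_{\mathbf{L}^1(\R)}\le K_0|t|$ for $t<0$. Then for all $T,M>0$ there is $C=C(\gamma,v,w,K_0,T,M)$ such that
\begin{equation}\label{eq:rate}
\int_0^T\int_{-M}^M|\rho^\ep-u|+|q^\ep-u|\,dxdt\le C\sqrt\ep
\end{equation}
for every $\ep\in(0,1]$ for which the data are admissible.
\end{theorem}

These hypotheses contain those of the limit theorem in \cite{DHSS}, and they allow vacuum. For $\gamma=0$, the estimate \eqref{eq:rate} differs from that of \cite{CCMS2} in that it controls the density and allows non-convex kernels. On the other hand it requires $\beta>0$ and $v'<0$, and it is local in space and integrated in time.

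Our last result shows that the condition \eqref{eq:cond} and the exponent in \eqref{eq:rate} are sharp.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $v\in\mathbf{C}^1([0,1])$ satisfy Assumption 1 and $v'(1)=-L$, as is the case when $v$ is concave. Let $w$ satisfy Assumption 2, and suppose that the inequality $w'\le-\gamma Lw_0w$ fails. Then for every $\ep>0$ there are admissible data for which no solution with values in $[0,1]$ exists on any time interval.
\item[(ii)] There are $\gamma>0$, $v$, $w$ and fixed data satisfying the hypotheses of Theorem~\ref{thm:rate} for which the left side of \eqref{eq:rate}, with $T=1$ and $M=2$, is at least $\sqrt\ep/C$ for all $\ep\in(0,1]$.
\end{enumerate}
\end{theorem}

The proofs use no total variation bound on the nonlocal solution. The main observation is that, under \eqref{eq:cond}, the average of $\rho(1+\gamma v(q))$ satisfies a full family of Kru\v{z}kov-type inequalities with an explicit dissipation. This dissipation controls the difference between the nonlocal and local entropy fluxes, and Kuznetsov's method \cite{Kuz} then compares the solution directly with $u$. To reach the exponent $1/2$, we show that the flux error is $\ep$ times a derivative, up to terms of the size of the dissipation.

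\subsection{Organization of the paper}
Theorem~\ref{thm:wp} is proved in Section~\ref{sec:wp}. Section~\ref{sec:entropy} derives the entropy inequalities and shows that their flux error vanishes. Theorems~\ref{thm:limit}, \ref{thm:rate} and \ref{thm:sharp} are proved in Sections~\ref{sec:limit}, \ref{sec:rate} and \ref{sec:sharp}, respectively. Section~\ref{sec:final} lists what remains open.

\section{Existence and uniqueness of weak solutions}\label{sec:wp}

\subsection{Notation and reformulation}
We write $X=(t,x)$, $\mathbf e=(-\gamma,1)$ and $[a]_\pm=\max\{\pm a,0\}$. For a bounded function $G$ on $\R^2$ we set
\[
G^s(X)\doteq G(X+s\mathbf e),\qquad WG\doteq\int_0^\infty G^s\,w_\ep(s)\,ds .
\]
In the proofs we omit the superscript $\ep$ on solutions, and $q=W\rho$ is defined on the whole plane. Following \cite{DHSS}, we use
\[
\partial_y\doteq\partial_x-\gamma\partial_t,\qquad z\doteq\rho(1+\gamma v(q)),\qquad g(r)\doteq r+\gamma f(r),\qquad V\doteq cv,\quad\text{where } c\doteq\frac1{1+\gamma v}.
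\]
In the coordinates $(\tau,y)=(t+\gamma x,x)$ the partial derivatives are $\partial_\tau=\partial_t$ and $\partial_y$, and \eqref{eq:model1} becomes $\partial_\tau z+\partial_y(V(q)z)=0$.

Let $\mu\doteq-w'$ and $\mu_\ep\doteq-w_\ep'$. These are non-negative measures on $(0,\infty)$ with masses $w_0$ and $w_0/\ep$, and
\begin{equation}\label{eq:DW}
\partial_yWG=\int(G^s-G)\,d\mu_\ep(s),\qquad \beta w_\ep(s)\,ds\le\ep\,d\mu_\ep(s).
\end{equation}
In particular $WG$ is Lipschitz along the lines $\tau=\mathrm{const}$. Integrating the inequality in \eqref{eq:DW} gives $\beta\le w_0$, so \eqref{eq:cond} implies $\gamma L\le1$. Hence $g'(r)\ge1-\gamma Lr>0$ for a.e.\ $r$, and $g$ is an increasing bijection of $[0,1]$.

\subsection{Proof of Theorem~\ref{thm:wp}}
By scaling we take $\ep=1$. For $\gamma=0$, existence and uniqueness are proved in \cite[Proposition 2.1]{CCMS2}, and the formulas of Step 1 and the lower bound of Step 3 hold with the same proofs. So let $\gamma>0$, and extend $v$ by zero to $(1,\infty)$. We adapt the scheme of \cite{DHSS} to rough data.

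\step{Step 1 (Characteristics).} Let $S_T=(0,T)\times\R$. Let $\mathcal K$ be the set of measurable $q:S_T\to[0,2]$ with $|\partial_yq|\le2w_0$ whose trace at $t=0$, taken along the lines $\tau=\mathrm{const}$, is $q_0$. This is a non-empty closed subset of $\mathbf{L}^\infty(S_T)$.

For $q\in\mathcal K$, the function $b=V(q)$ is Lipschitz in $y$, uniformly in $\tau$. Let $Y(\tau;\xi)$ be the Carath\'eodory solution of
\[
\partial_\tau Y=b(\tau,Y),\qquad Y(\gamma\xi;\xi)=\xi .
\]
Along this curve $dt/d\tau=1-\gamma b=c(q)\in[(1+\gamma\vm)^{-1},1]$. The curves therefore cross $S_T$ in a $\tau$-interval of length at most $(1+\gamma\vm)T$, and $(\tau,\xi)\mapsto(\tau,Y)$ is a bi-Lipschitz parametrization of $S_T$. Differentiating the integral equation for $Y$ gives, almost everywhere,
\[
\partial_\xi Y=c(q_0(\xi))\exp\int_{\gamma\xi}^\tau\partial_yb(\tau',Y(\tau';\xi))\,d\tau' .
\]

A bounded $\rho$ solves the linear equation \eqref{eq:model1}, with this $q$ and datum $\rho_0$, if and only if $(\rho,-\rho v(q))=(\partial_xN,\partial_tN)$ for a Lipschitz function $N$ with $N(0,x)=\int_0^x\rho_0$. The equation for $N$ is $\partial_\tau N+b\,\partial_yN=0$, which says that $N$ is constant on characteristics. So there is exactly one such $\rho$. It equals $c(q)z$ with $z=\partial_yN$, and along a.e.\ characteristic
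\begin{equation}\label{eq:char}
z\,\partial_\xi Y=\rho_0(\xi),\qquad \frac{dz}{d\tau}=-z\,\partial_yV(q),\qquad z|_{t=0}=z_0 .
\end{equation}
If $T$ is small, depending only on $\gamma,v,w$, then $0\le\rho\le z\le2$. We extend $\rho$ by $\rho_-$ and put $\mathcal Tq\doteq W\rho$. By \eqref{eq:DW}, $\mathcal T$ maps $\mathcal K$ to itself.

\step{Step 2 (Contraction).} For $q_1,q_2\in\mathcal K$ we have $(\partial_\tau+b_1\partial_y)(N_1-N_2)=(b_2-b_1)z_2$. Hence $\norm{N_1-N_2}_\infty\le CT\norm{q_1-q_2}_\infty$. Moreover
\[
\mathcal Tq_1-\mathcal Tq_2=\int_0^{t/\gamma}w(s)\,c(q_1^s)\,\frac{d}{ds}(N_1-N_2)^s\,ds+\int_0^{t/\gamma}w(s)\,z_2^s\,\big(c(q_1^s)-c(q_2^s)\big)\,ds .
\]
The function $s\mapsto w(s)c(q_1^s)$ has supremum and total variation at most $C(\gamma,v,w)$. Integrating by parts, we bound the first term by $C\norm{N_1-N_2}_\infty$. The second is at most $2Lw_0T\norm{q_1-q_2}_\infty$. So $\mathcal T$ is a contraction for small $T$. From now on $q$ is its fixed point.

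\step{Step 3 (Uniform bounds).} Let $m=\esssup_{S_T}[z-1]_+$, so that $\rho,q\le1+m$. By \eqref{eq:DW} and \eqref{eq:cond},
\[
\partial_yq=w_0(1+m-\rho)-\int(1+m-\rho^s)\,d\mu\le w_0\big(1+m-\rho-\gamma L(1+m-q)\big).
\]
We also have $z-\rho=\gamma\rho v(q)\le\gamma L(1+m)[1-q]_+\le\gamma L(1+m-q)+m$. Therefore $\partial_yq\le w_0(1-z+2m)$. By \eqref{eq:char}, $dz/d\tau\le4Lw_0m$ wherever $z\ge1$. Thus $m\le CTm$, and $m=0$ for small $T$.

For the lower bound, let now $m=\esssup_{S_T}[g(a)-z]_+$ and $m'=\esssup_{S_T}[a-\rho]_+$. We use the identity
\[
(1+\gamma v(q))(\rho-a)=z-g(a)+\gamma a\,(v(a)-v(q)).
\]
Since $\gamma(a-q)\le w_0Tm'$, it gives $m'\le m+Lw_0Tm'$, so $m'\le2m$ for small $T$. Where $z\le g(a)$ it also gives $\rho-a\le\gamma L(q-a+2m)$, and there
\[
\partial_yq=\int(\rho^s-a+2m)\,d\mu-w_0(\rho-a+2m)\ge-2w_0m .
\]
As before $m\le CTm$, so $m=m'=0$.

\step{Step 4 (Continuation).} The average of any solution belongs to $\mathcal K$ and is a fixed point of $\mathcal T$. This gives uniqueness on $S_T$. By Step 3 and Fubini's theorem, for a.e.\ $T'\in(T/2,T)$ the restriction of $\rho$ to $t<T'$ and the function $\partial_xN(T',\cdot)$ are admissible data at time $T'$, with the same lower bounds. Since $T$ depends only on $\gamma,v,w$, iteration completes the proof. \qed

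\subsection{Discussion}

\begin{remark}\label{rem:local}
Steps 1 and 2 do not use \eqref{eq:cond}. They remain valid on $S_T\cap\{\tau<0\}$, because the value of $\mathcal Tq$ at a point involves no larger values of $\tau$. So, even without \eqref{eq:cond}, two solutions whose admissible data agree for $\tau<0$ coincide on $S_T\cap\{\tau<0\}$ for small $T$.
\end{remark}

\begin{remark}\label{rem:alldata}
The constraint \eqref{eq:adm} can be dropped if $(1+\gamma\vm)\gamma Lw_0\le\beta$. Indeed, extend $v$ by zero and apply Theorems~\ref{thm:wp} and \ref{thm:limit}(i) to $\rho/(1+\gamma\vm)$, whose data are always admissible. The density then takes values in $[0,1+\gamma\vm]$, and we still have $q^\ep\to u$.
\end{remark}

\section{Entropy inequalities for the nonlocal model}\label{sec:entropy}

In Sections~\ref{sec:entropy}--\ref{sec:rate} the hypotheses of Theorem~\ref{thm:wp} are in force and $\ep\le1$. Constants $C$, including those implicit in $O(\cdot)$, are independent of $\ep$ and of the parameters $k$ and $\delta$ below. We localize with the weight
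\[
\psi(t,x)\doteq\exp\big(-(1+\norm{f'}_\infty)t-\sqrt{1+x^2}\big).
\]
We put $\lambda\doteq\gamma Lw_0/\beta\in(0,1]$ if $\gamma>0$, and $\lambda\doteq0$ if $\gamma=0$.

Let $\chi$ be the indicator function of $\Pi$. For $t>0$ we define
\[
\theta(t)\doteq W\chi>0,\qquad \ell(t)\doteq1-\theta(t)+\ep\int(1-\chi^s)\,d\mu_\ep(s).
\]
The function $\ell$ measures the influence of the past. It vanishes if $\gamma=0$. If $\gamma>0$, then $w$ decays exponentially and $\int_0^\infty\ell\,dt=\gamma\ep\int_0^\infty(1+s)w(s)\,ds$. In both cases
\begin{equation}\label{eq:layer}
0\le\ell\le C,\qquad\int_\Pi\psi\,\ell\le C\ep .
\end{equation}

\subsection{Kru\v{z}kov-type inequalities}
Since $0\le z\le1$ in $\Pi$, we can define $P:\Pi\to[0,1]$ by
\[
g(P)=\frac{W(\chi z)}{\theta}.
\]
This is the quantity that we compare with $u$. It equals $q$ when $\gamma=0$. For $k\in[0,1]$ we set $c_k=c(k)$ and
\[
U_k\doteq W\big(\chi(z-g(k))\big)=\theta\,(g(P)-g(k)),\qquad j_k\doteq\chi\rho\,(v(k)-v(q)).
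\]
Let $\sigma_k=1$ where $P\ge k$ and $\sigma_k=-1$ elsewhere, so that $\sigma_kU_k=|U_k|$. The dissipation is
\begin{equation}\label{eq:dk}
d_k\doteq2c_k(1-\lambda c_k)\int[\sigma_k\,j_k^s]_-\,d\mu_\ep(s),\qquad 0\le d_k\le C/\ep .
\end{equation}
Note that $\sigma_k$ is evaluated at $X$ here, while $j_k$ is evaluated at $X+s\mathbf e$.

\begin{proposition}\label{prop:entropy}
Let $k\in[0,1]$, and let $\varphi\in\mathbf{C}^1(\overline\Pi)$ be non-negative with $(\varphi+|\nabla\varphi|)/\psi$ bounded. Then
\begin{equation}\label{eq:entropy}
\int_\Pi d_k\varphi\le\int_\Pi\Big(|U_k|\,\partial_t\varphi+\big(V(k)|U_k|-c_kW|j_k|\big)\partial_y\varphi\Big)+B_k(\varphi),
\end{equation}
where
\[
B_k(\varphi)\doteq\int_\R\int_0^\infty|\rho_0(x+s)-k|\,\varphi(\gamma s,x)\,w_\ep(s)\,dsdx+\frac{2Lw_0}\ep\int_\Pi\varphi\,W\big((1-\chi)|\rho-k|\big).
\]
\end{proposition}

\begin{proof}
We omit the index $k$. A direct computation, using $\gamma V(k)+c=1$, gives
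\begin{equation}\label{eq:alg}
\chi(\rho-k)=c\,\chi(z-g(k))+\gamma c\,j,\qquad \chi(\rho v(q)-f(k))=V(k)\,\chi(z-g(k))-c\,j .
\end{equation}
The weak formulation of \eqref{eq:model1} says that, on $\R^2$,
\[
\partial_t\big[\chi(z-g(k))\big]+\partial_y\big[\chi(\rho v(q)-f(k))\big]=(\rho_0-k)\,\delta_{\{t=0\}} .
\]
Suppose that $\gamma>0$. Applying $W$, we obtain
\begin{equation}\label{eq:U}
\partial_tU+V(k)\partial_yU-c\,\partial_yWj=S,\qquad S\doteq\gamma^{-1}w_\ep(t/\gamma)\big(\rho_0(x+t/\gamma)-k\big)\chi .
\end{equation}
By \eqref{eq:DW}, $\partial_yU$ and $\partial_yWj$ are bounded, and hence so is $\partial_tU$. Thus $U$ is Lipschitz and $\sigma\nabla U=\nabla|U|$ a.e. We multiply \eqref{eq:U} by $\sigma$ and use \eqref{eq:DW} and $|a|-a=2[a]_-$. This gives, a.e.\ in $\Pi$,
\begin{equation}\label{eq:absU}
\partial_t|U|+\partial_y\big(V(k)|U|-cW|j|\big)=\sigma S-2c\int[\sigma j^s]_-\,d\mu_\ep+\frac{2cw_0}\ep[\sigma j]_- .
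\end{equation}

The last term has the wrong sign, and it is present only where $k$ separates $P$ from $q$. To control it, apply $W$ to the first identity in \eqref{eq:alg}:
\begin{equation}\label{eq:qk}
q-k=cU+\gamma c\,Wj+W\big((1-\chi)(\rho-k)\big).
\end{equation}
Since $\sigma U\ge0$, it follows that
\begin{equation}\label{eq:key}
[\sigma(q-k)]_-\le\gamma c\int[\sigma j^s]_-\,w_\ep(s)\,ds+W\big((1-\chi)|\rho-k|\big).
\end{equation}
Assumption 1 gives $[\sigma j]_-\le L[\sigma(q-k)]_-$, and \eqref{eq:DW} gives $\gamma Lw_0\ep^{-1}w_\ep\,ds\le\lambda\,d\mu_\ep$. So the right side of \eqref{eq:absU} is at most
\[
|S|-d+\frac{2Lw_0}\ep\,W\big((1-\chi)|\rho-k|\big).
\]
We now multiply by $\varphi$ and integrate by parts. There are no boundary terms, because $U$ and $W|j|$ vanish at $t=0$. The substitution $t=\gamma s$ turns $\int_\Pi|S|\varphi$ into the first term of $B_k(\varphi)$.

If $\gamma=0$, then \eqref{eq:U} holds in $\Pi$ with $S=0$ and $U(0,\cdot)=W(\rho_0-k)$. The computation is the same, and the first term of $B_k(\varphi)$ now bounds the boundary term $\int_\R|U(0,x)|\varphi(0,x)\,dx$.
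\end{proof}

For $\gamma=0$ the last term of \eqref{eq:absU} vanishes. In that case \eqref{eq:absU} is the Kru\v{z}kov form of the entropy balance in \cite[Section 3]{CDH}; see also the proof of \cite[Theorem 1.2]{CCMS2}.

\subsection{Consistency with the local entropy flux}
Let $F(a,k)\doteq\mathrm{sgn}(a-k)(f(a)-f(k))$. Since $g$ increases and $v$ does not,
\begin{equation}\label{eq:F}
\begin{aligned}
|g(a)-g(k)|&=|a-k|+\gamma F(a,k),\\
F(a,k)&=V(k)|g(a)-g(k)|-c_k\,a\,|v(a)-v(k)| .
\end{aligned}
\end{equation}
We define the flux error $E_k$ and the oscillation $A$ by
\[
E_k\doteq V(k)|U_k|-c_kW|j_k|-F(P,k),\qquad A\doteq\int\chi^s\rho^s\,|v(q^s)-v(P)|\,w_\ep(s)\,ds .
\]
Taking $k=P(X)$ in \eqref{eq:qk} gives $|q-P|\le\gamma A+\ell$. For every $k$, the function $W|j_k|$ differs from $W(\chi\rho)|v(P)-v(k)|$ by at most $A$, and $|W(\chi\rho)-q|\le\ell$. Together with \eqref{eq:F} this yields
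\begin{equation}\label{eq:first}
|q-P|+\sup_k|E_k|\le C(A+\ell).
\end{equation}

\begin{proposition}\label{prop:A}
We have $\int_\Pi\psi A\to0$ as $\ep\to0$. Moreover, with $p=2$ if $\lambda<1$ and $p=3$ if $\lambda=1$,
\begin{equation}\label{eq:diss}
\int_\Pi\psi D\le C,\qquad\text{where}\quad D\doteq\int\chi^s\rho^s\,|v(q^s)-v(P)|^p\,d\mu_\ep(s).
\end{equation}
\end{proposition}

When $\beta=0$ the measure $\mu$ may be a single atom, and then $D$ does not control $A$ pointwise. For that case we need a rigidity lemma, in which $\ep=1$ and $\gamma=0$.

\begin{lemma}\label{lem:rigid}
For every $\eta>0$ there are $R,K>0$ with the following property. Let $\rho:\R\to[0,1]$ be measurable, and let $q(x)=\int\rho(x+s)w(s)\,ds$ and $b=v(q)$. Then
\[
\frac1R\int_0^R\!\!\int|b(x+s)-b(x)|\,w(s)\,dsdx\le\eta+K\int_{-K}^K\int\rho(x+s)\,|b(x+s)-b(x)|^2\,d\mu(s)dx .
\]
\end{lemma}

\begin{proof}
Let $C_0=2L^2w_0$, and choose $R$ so that
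\begin{equation}\label{eq:R}
\int_0^\infty\min\big\{\vm,\,s\sqrt{C_0/R}\big\}\,w(s)\,ds<\eta .
\end{equation}
Suppose that for each $n$ the inequality fails with $K=n$ for some $\rho_n$. Along a subsequence $\rho_n\rightharpoonup\rho$ weakly-$*$. Since $|q_n'|\le w_0$, we also have $q_n\to q$ and $b_n\to b$ locally uniformly. The left side is bounded by $\vm$, so the double integrals on the right tend to zero. In the limit, the left side is at least $\eta$, and
\[
\rho(x+s)\,\big(b(x+s)-b(x)\big)=0\qquad\text{for $\mu$-a.e.\ $s$ and a.e.\ $x\in\R$.}
\]
The derivative of a Lipschitz function vanishes a.e.\ on its zero set. Hence $\rho(x+s)b'(x)=\rho(x+s)b'(x+s)$ in the same sense. For a bounded interval $I$, \eqref{eq:DW} then gives
\[
\Big|\int_Ib'q'\,dx\Big|=\Big|\int\Big(\int_{I+s}\rho b'\,dx-\int_I\rho b'\,dx\Big)d\mu(s)\Big|\le2Lw_0\int s\,d\mu(s)=2Lw_0 .
\]
By Assumption 1, $|b'|^2\le-Lb'q'$ a.e., so $\int_\R|b'|^2\le C_0$. It follows that $R^{-1}\int_0^R|b(x+s)-b(x)|\,dx\le s\sqrt{C_0/R}$. By \eqref{eq:R} the left side is then less than $\eta$, a contradiction.
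\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Taking $\varphi=\psi$ in \eqref{eq:entropy} and using \eqref{eq:layer}, we get $\int_\Pi\psi d_k\le C$ for every $k$. If $k$ lies strictly between $P$ and $q^s$, then
\[
[\sigma_kj_k^s]_-=\chi^s\rho^s\,|v(k)-v(q^s)| .
\]
Let $\Delta=|v(P)-v(q^s)|$. We integrate over this interval of $k$, use $dk\ge L^{-1}|v'(k)|\,dk$, and take $v(k)\ge0$ as the new variable. This gives
\[
\int|v(k)-v(q^s)|\,dk\ge\frac{\Delta^2}{2L},\qquad\int v(k)\,|v(k)-v(q^s)|\,dk\ge\frac{\Delta^3}{6L}.
\]
If $\lambda<1$ then $1-\lambda c_k\ge1-\lambda$, and if $\lambda=1$ then $1-\lambda c_k=\gamma c_kv(k)$. In both cases $D\le C\int_0^1d_k\,dk$, which proves \eqref{eq:diss}.

If $\beta>0$, then Jensen's inequality and \eqref{eq:DW} give
\begin{equation}\label{eq:AD}
A^p\le\ep D/\beta,
\end{equation}
so $\int_\Pi\psi A\to0$. If $\beta=0$, then $\gamma=0$, $P=q$ and $p=2$. Lemma~\ref{lem:rigid}, applied to $\xi\mapsto\rho(t,x+\ep\xi)$, gives
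\[
\frac1R\int_0^RA(t,x+\ep\xi)\,d\xi\le\eta+K\ep\int_{-K}^KD(t,x+\ep\xi)\,d\xi .
\]
We multiply by $\psi$, integrate, and use $\psi(t,x+h)\le e^{|h|}\psi(t,x)$. By \eqref{eq:diss}, $\limsup_{\ep\to0}\int_\Pi\psi A\le\eta\int_\Pi\psi$, and $\eta$ is arbitrary.
\end{proof}

\section{Convergence to the entropy solution}\label{sec:limit}

We recall the properties of $u$ that we use; see \cite{Kru} and \cite[Chapter 6]{Daf}. It takes values in $[0,1]$, belongs to $\mathbf{C}([0,\infty);\Lloc(\R))$, and satisfies $\partial_t|u-k|+\partial_xF(u,k)\le0$ in $\Pi$ for all $k\in[0,1]$. If $\rho_0$ has bounded variation, then
\begin{equation}\label{eq:uBV}
\norm{u(t',\cdot+h)-u(t,\cdot)}_{\mathbf{L}^1(\R)}\le\big(|h|+\norm{f'}_\infty|t'-t|\big)\,\mathrm{TV}(\rho_0).
\end{equation}

\subsection{Doubling of variables}
Let $\Sigma=(0,1)\times(-1,1)$. Fix $\omega$ with integral one which is the cube of a non-negative function in $\mathbf{C}^\infty_{\mathrm c}(\Sigma)$, so that $|\nabla\omega|\le C\omega^{2/3}$. For $\delta\in(0,1]$ put $\omega_\delta=\delta^{-2}\omega(\cdot/\delta)$ and
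\[
\varphi(X,X')\doteq\psi(X)\,\omega_\delta(X'-X).
\]
Derivatives of $\varphi$ act on $X$ unless indicated otherwise, and $\iint$ denotes integration over $\Pi\times\Pi$. For $X\in\overline\Pi$,
\begin{equation}\label{eq:phi}
\int_\Pi\varphi\,dX'=\psi(X),\qquad\int_\Pi|\nabla\varphi|\,dX'\le\frac C\delta\,\psi(X).
\end{equation}
Let $\bar u$ be the extension of $u$ by $\rho_-$ to $t<0$, and define
\begin{align*}
\mathfrak m(r)&\doteq\sup_{|t|,|h|\le r}\int_\R e^{-|x|}\,|\bar u(t,x+h)-\rho_0(x)|\,dx,\\
\mathfrak n(\delta)&\doteq\sup_{Z\in\delta\Sigma}\int_\Pi\psi(X)\,|u(X+Z)-u(X)|\,dX .
\end{align*}

\begin{proposition}\label{prop:kuz}
Let $\mathcal D\doteq\iint d_{u(X')}(X)\,\varphi$ and $\mathcal E\doteq\iint E_{u(X')}(X)\,\partial_y\varphi$. Then
\begin{equation}\label{eq:kuz}
\int_\Pi\psi|P-u|+\mathcal D\le\mathcal E+\frac{C\ep}\delta+\mathfrak n(\delta)+C\int_0^\infty(1+\gamma s)\,\mathfrak m\big(\delta+(1+\gamma)\ep s\big)\,w(s)\,ds .
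\end{equation}
\end{proposition}

\begin{proof}
By the first identity in \eqref{eq:F}, the integrand on the right of \eqref{eq:entropy} equals
\[
|P-k|\,\partial_t\varphi+F(P,k)\,\partial_x\varphi+E_k\,\partial_y\varphi+O(\ell\,|\partial_t\varphi|).
\]
We take $k=u(X')$ and the test function $\varphi(\cdot,X')$, and integrate in $X'$. By \eqref{eq:layer} and \eqref{eq:phi}, the last term contributes at most $C\ep/\delta$. Since $\varphi(X,\cdot)$ has compact support in $\Pi$, the entropy inequality for $u$ with $k=P(X)$ gives
\[
0\le\iint|P(X)-u(X')|\,\partial_{t'}\varphi+F(P(X),u(X'))\,\partial_{x'}\varphi .
\]
When we add the two inequalities, the derivatives of $\omega_\delta$ cancel. Since $|a-k|\partial_t\psi+F(a,k)\partial_x\psi\le-|a-k|\psi$, we are left with
\[
\iint|P(X)-u(X')|\,\varphi+\mathcal D\le\mathcal E+\frac{C\ep}\delta+\int_\Pi B_{u(X')}\big(\varphi(\cdot,X')\big)\,dX' .
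\]
The first term is at least $\int_\Pi\psi|P-u|-\mathfrak n(\delta)$. In the last term we rescale $s$ by $\ep$ and use $\psi\le e^{-|x|}$. It is then bounded by the integral, against $w(s)\,ds\,\omega_\delta(h_1,h_2)\,dh_1dh_2$, of
\begin{align*}
&\int_\R e^{-|x|}\,|\rho_0(x+\ep s)-u(\gamma\ep s+h_1,x+h_2)|\,dx\\
&\qquad+\frac{2Lw_0}\ep\int_0^{\gamma\ep s}\!\!\int_\R e^{-|x|}\,|\rho_-(t-\gamma\ep s,x+\ep s)-u(t+h_1,x+h_2)|\,dxdt .
\end{align*}
Each integral in $x$ is at most $2\mathfrak m(\delta+(1+\gamma)\ep s)$, and \eqref{eq:kuz} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(i)]
The functions $\mathfrak m$ and $\mathfrak n$ are bounded and non-decreasing, and they tend to zero at the origin. For $\mathfrak m$ this uses the hypothesis on $\rho_-$. Also $(1+\gamma s)w(s)$ is integrable.

For fixed $\delta$ we have $|\mathcal E|\le C\delta^{-1}\int_\Pi\psi(A+\ell)\to0$, by \eqref{eq:first}, \eqref{eq:layer} and Proposition~\ref{prop:A}. Since $\mathcal D\ge0$, \eqref{eq:kuz} gives
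\[
\limsup_{\ep\to0}\int_\Pi\psi|P-u|\le\mathfrak n(\delta)+C\mathfrak m(2\delta).
\]
Letting $\delta\to0$ and using \eqref{eq:first} once more, we obtain $\int_\Pi\psi|q-u|\to0$. Finally, for $\zeta\in\mathbf{C}_{\mathrm c}(\Pi)$,
\[
\Big|\int_\Pi(q-\rho)\zeta\Big|\le\int_0^\infty\norm{\zeta(\cdot-\ep s\mathbf e)-\zeta}_{\mathbf{L}^1(\R^2)}w(s)\,ds\to0,
\]
which gives the weak-$*$ convergence of $\rho$.
\end{proof}

\subsection{Strong convergence of the density}
The oscillations of $\rho$ are measured by
\[
\Gamma\doteq\int|\rho^s-\rho|^2\,d\mu_\ep(s).
\]
We estimate $\Gamma$ with the entropy $z\ln z$. For equations without delay, the functional $\int\rho\ln\rho$ was used for a different purpose in \cite{CCS}. We need one elementary fact, which follows by testing with $\psi\min\{1,nt\}$ and letting $n\to\infty$:
\begin{equation}\label{eq:div}
\Big|\int_\Pi\psi\,\mathrm{div}\,\mathbf G\Big|\le C\norm{\mathbf G}_\infty\qquad\text{whenever $\mathbf G$ and $\mathrm{div}\,\mathbf G$ are bounded in $\Pi$.}
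\end{equation}

\begin{lemma}\label{lem:log}
Let $v\in\mathbf{C}^1([0,1])$ and $H\doteq-cv'\ge0$. Then
\[
\int_\Pi\psi H(q)\Gamma\le C-\int_\Pi\psi J,\qquad J\doteq\int(\rho^s)^2\big(H(q^s)-H(q)\big)\,d\mu_\ep(s).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:char}, $\frac d{d\tau}(\partial_\xi Y\,z\ln z)=-\partial_\xi Y\,z\,\partial_yV(q)$ along a.e.\ characteristic, with $0\ln0=0$. Changing variables, we get in the sense of distributions on $\Pi$
\[
\partial_t(z\ln z)+\partial_y\big(V(q)\,z\ln z\big)=\rho H(q)\,\partial_yq .
\]
From \eqref{eq:DW} and $2\rho(\rho^s-\rho)=(\rho^s)^2-\rho^2-(\rho^s-\rho)^2$ we have
\[
2\rho H(q)\,\partial_yq=\partial_yW\big(\rho^2H(q)\big)-J-H(q)\Gamma .
\]
The claim now follows from \eqref{eq:div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(ii)]
By part (i), the continuity of $H$ and dominated convergence,
\[
\ep\int_\Pi\psi|J|\le\int\!\!\int_\Pi\psi(X)\,\big|H(q(X+\ep s\mathbf e))-H(q(X))\big|\,dX\,d\mu(s)\to0 .
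\]
Hence $\ep\int_\Pi\psi H(q)\Gamma\to0$. Since $\ep\Gamma\le w_0$, we also have $\ep\int_\Pi\psi H(u)\Gamma\to0$. For $s\in\R$ let
\[
\Delta_\ep(s)\doteq\int_\Pi\psi(X)\,|\rho(X+\ep s\mathbf e)-\rho(X)|\,dX .
\]
On the set where $0<u<1$ we have $H(u)>0$, so this set contributes $o(1)$ to $\int\Delta_\ep\,d\mu$. On the set where $u\in\{0,1\}$, the functions $\rho$ and $\rho(\cdot+\ep s\mathbf e)$ converge strongly, because they take values in $[0,1]$ and converge weakly-$*$ to $u$. Therefore $\int\Delta_\ep\,d\mu\to0$.

Any sequence $\ep\to0$ thus has a subsequence along which $\Delta_\ep(s)\to0$ for $\mu$-a.e.\ $s$. Let $\mathcal G$ be the Borel set of all $s\in\R$ with $\Delta_\ep(s)\to0$ along this subsequence. Equivalently, $s\in\mathcal G$ when $\rho(\cdot+\ep s\mathbf e)-\rho\to0$ in $\Lloc(\Pi)$, so $\mathcal G$ is an additive subgroup of $\R$. It has full $\mu$-measure and $\mu$ is not singular, so it has positive Lebesgue measure. By Steinhaus' theorem it contains a neighborhood of zero, and hence $\mathcal G=\R$. Consequently
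\[
\int_\Pi\psi|q-\rho|\le\int_0^\infty\Delta_\ep(s)\,w(s)\,ds\to0 .
\]
Since the original sequence was arbitrary, the conclusion follows from part (i).
\end{proof}

\section{Convergence rate}\label{sec:rate}

In this section the hypotheses of Theorem~\ref{thm:rate} hold. In particular $\beta>0$, $\lambda<1$, $\min|v'|>0$ and $g'\ge1-\gamma L>0$. The bound \eqref{eq:first} gives only $|\mathcal E|\le C\sqrt\ep/\delta$, which leads to the rate $\ep^{1/4}$. We therefore expand $E_k$ one order further. The remainders are measured by
\[
Q\doteq\ep\Gamma+\ep\Lambda+\ell,\qquad\Lambda\doteq\int\rho^s\,|q^s-q|^2\,d\mu_\ep(s).
\]
By \eqref{eq:DW} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:quad}
|\rho-q|^2+|\ep\,\partial_yq|^2+\int|\rho^s-\rho|^2w_\ep\,ds\le C\ep\Gamma,\qquad\int\rho^s|q^s-q|^2w_\ep\,ds\le C\ep\Lambda .
\end{equation}

\subsection{Second order expansion of the flux error}

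\begin{lemma}\label{lem:Q}
We have $\int_\Pi\psi Q\le C\ep$.
\end{lemma}

\begin{proof}
We split the integral defining $\Lambda$ according to the value of $\chi^s$, and use \eqref{eq:first} and \eqref{eq:AD} with $p=2$. This gives
\[
\ep\Lambda\le C\big(\ep D+|q-P|^2+\ell\big)\le C(\ep D+\ell).
\]
Hence $\int_\Pi\psi\Lambda\le C$, by \eqref{eq:diss} and \eqref{eq:layer}.

To bound $\Gamma$, write $(\rho^s)^2=\rho^s(\rho^s-q)+\rho^sq$ in the definition of $J$. By \eqref{eq:quad}, $\int|\rho^s-q|^2d\mu_\ep\le C\Gamma$. Since $H$ is Lipschitz, the first part contributes $O(\sqrt{\Gamma\Lambda})$. For the second part let $I(r)=\int_0^raH'(a)\,da$. Then
\[
q\big(H(q^s)-H(q)\big)=I(q^s)-I(q)+O(|q^s-q|^2),
\]
and by \eqref{eq:DW},
\[
\int\rho^s\big(I(q^s)-I(q)\big)\,d\mu_\ep=\partial_y\Big(W(\rho I(q))-\int_0^qI(r)\,dr\Big).
\]
Since $\min H>0$, Lemma~\ref{lem:log} and \eqref{eq:div} give
\[
\int_\Pi\psi\Gamma\le C+C\int_\Pi\psi\big(\Lambda+\sqrt{\Gamma\Lambda}\big).
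\]
The left side is finite, so Young's inequality yields $\int_\Pi\psi\Gamma\le C$.
\end{proof}

\begin{lemma}\label{lem:second}
There are functions $R_k$, Lipschitz along the lines $\tau=\mathrm{const}$, such that
\[
|R_k|\le C,\qquad|R_k-R_{k'}|\le C|k-k'|,\qquad|E_k-\ep\,\partial_yR_k|\le C(Q+\ep d_k)\quad\text{a.e.\ in }\Pi .
\]
\end{lemma}

\begin{proof}
For a Lipschitz function $\Phi$ on $[0,1]$ we define the commutator
\[
\mathcal C[\Phi]\doteq W(\rho\,\Phi(q))-q\,\Phi(q)=\int\rho^s\big(\Phi(q^s)-\Phi(q)\big)w_\ep(s)\,ds .
\]
If $\Phi\in\mathbf{C}^{1,1}$, then \eqref{eq:quad} gives
\begin{equation}\label{eq:comm}
|\mathcal C[\Phi]|^2=O(Q),\qquad\mathcal C[\Phi]=\Phi'(q)\,\mathcal C[\mathrm{id}]+O(Q).
\end{equation}
We write $\sigma=\sigma_k$. By \eqref{eq:dk}, \eqref{eq:DW} and \eqref{eq:key},
\begin{equation}\label{eq:sign}
\int[\sigma j_k^s]_-\,w_\ep\,ds+[\sigma(q-k)]_-\le C(\ep d_k+\ell).
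\end{equation}

\step{Step 1 (Reduction to a commutator).} By the second identity in \eqref{eq:alg},
\[
V(k)|U_k|-c_kW|j_k|=\sigma\,W\big(\chi(\rho v(q)-f(k))\big)-2c_k\int[\sigma j_k^s]_-\,w_\ep\,ds .
\]
We also have $F(P,k)=\sigma(f(P)-f(k))$ and $W(\rho v(q))=f(q)+\mathcal C[v]$. Therefore
\[
E_k=\sigma\big(f(q)+\mathcal C[v]-f(P)\big)+O(\ep d_k+\ell).
\]
Next, $g(P)=Wz+O(\ell)=g(q)+\gamma\,\mathcal C[v]+O(\ell)$. The function $f\circ g^{-1}$ is $\mathbf{C}^{1,1}$, so Taylor's formula and \eqref{eq:comm} give
\[
f(P)=f(q)+\frac{\gamma f'(q)}{g'(q)}\,\mathcal C[v]+O(Q).
\]
Let $h\in\mathbf{C}^{1,1}$ be a primitive of $v'/g'$. Using $g'=1+\gamma f'$, and \eqref{eq:comm} for both $v$ and $h$, we conclude that
\[
E_k=\sigma\,\frac{\mathcal C[v]}{g'(q)}+O(Q+\ep d_k)=\sigma\,\mathcal C[h]+O(Q+\ep d_k).
\]

\step{Step 2 (Removal of the sign).} Let $\Phi_k(r)=-|h(r)-h(k)|$. Since $h$ is decreasing and Lipschitz,
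\[
\big|\sigma(h(r)-h(k))-\Phi_k(r)\big|\le C[\sigma(r-k)]_- .
\]
We apply this with $r=q^s$ and with $r=q$. Since $\min|v'|>0$, we have $\chi^s\rho^s[\sigma(q^s-k)]_-\le C[\sigma j_k^s]_-$. So \eqref{eq:sign} gives $\sigma\,\mathcal C[h]=\mathcal C[\Phi_k]+O(\ep d_k+\ell)$.

\step{Step 3 (The commutator is almost a derivative).} Define
\[
\overline WG\doteq\int_0^\infty G^s\,\ep^{-1}\bar w(s/\ep)\,ds,\qquad\bar w(s)\doteq\int_s^\infty w\le\frac{w(s)}\beta,\qquad m_1\doteq\int_0^\infty\bar w .
\]
The identity in \eqref{eq:DW}, applied to the kernel $\bar w$, reads $\ep\,\partial_y\overline WG=WG-G$. We set
\[
R_k\doteq\overline W\big(\rho\,\Phi_k(q)\big)-\Phi_k(q)\,\overline W\rho+m_1\Big(q\,\Phi_k(q)-\int_0^q\Phi_k(r)\,dr\Big).
\]
The first two bounds in the lemma are clear, since $R_k$ is linear in $\Phi_k$. The product rule gives
\[
\mathcal C[\Phi_k]-\ep\,\partial_yR_k=\big(\overline W\rho-m_1q\big)\,\ep\,\partial_y\Phi_k(q).
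\]
Here $|\overline W\rho-m_1q|\le2\beta^{-1}\int|\rho^s-\rho|w_\ep\,ds$ and $|\partial_y\Phi_k(q)|\le C|\partial_yq|$. By \eqref{eq:quad}, the right side is $O(\ep\Gamma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
We may assume that $\ep$ is small. By \eqref{eq:uBV} and the hypothesis on $\rho_-$, we have $\mathfrak m(r)\le Cr$ and $\mathfrak n(\delta)\le C\delta$. Since $w$ decays exponentially, \eqref{eq:kuz} becomes
\begin{equation}\label{eq:kuz2}
\int_\Pi\psi|P-u|+\mathcal D\le\mathcal E+C\Big(\delta+\frac\ep\delta\Big).
\end{equation}
By Lemma~\ref{lem:second}, $\mathcal E\le\mathcal E_1+\mathcal E_2+\mathcal E_3$, where
\[
\mathcal E_1=C\iint Q\,|\partial_y\varphi|,\qquad\mathcal E_2=\ep\iint\partial_yR_{u(X')}(X)\,\partial_y\varphi,\qquad\mathcal E_3=C\ep\iint d_{u(X')}(X)\,|\partial_y\varphi| .
\]
Lemma~\ref{lem:Q} and \eqref{eq:phi} give $\mathcal E_1\le C\ep/\delta$.

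For $\mathcal E_2$ we use only the regularity of $u$, an idea from the error estimates of \cite{CG,BP}. We integrate by parts in $X$. By \eqref{eq:phi}, the boundary term at $t=0$ is $O(\ep/\delta)$, and $\int_\Pi\partial_y^2\varphi\,dX'=\partial_y^2\psi$. Hence
\[
\mathcal E_2=O\Big(\frac\ep\delta\Big)-\ep\int_\Pi R_{u(X)}(X)\,\partial_y^2\psi\,dX-\ep\iint\big(R_{u(X')}(X)-R_{u(X)}(X)\big)\,\partial_y^2\varphi .
\]
We have $|\partial_y^2\varphi|\le C\delta^{-4}\psi(X)\mathbf{1}_{\delta\Sigma}(X'-X)$, and $R_k$ is Lipschitz in $k$. So the last term is at most $C\ep\delta^{-2}\mathfrak n(\delta)$, and $\mathcal E_2\le C\ep/\delta$.

The term $\mathcal E_3$ is absorbed by $\mathcal D$. Indeed, for any constant $C_1$, Young's inequality gives $C_1(\ep/\delta)\,\omega^{2/3}\le\frac12\omega+C_2(\ep/\delta)^3\mathbf{1}_\Sigma$. Since $|\nabla\omega|\le C\omega^{2/3}$ and $|\nabla\psi|\le C\psi$, for small $\ep$ we obtain
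\[
C\ep\,|\partial_y\varphi|\le\varphi+C_2\Big(\frac\ep\delta\Big)^3\delta^{-2}\psi(X)\,\mathbf{1}_{\delta\Sigma}(X'-X).
\]
With $d_k\le C/\ep$, this gives $\mathcal E_3\le\mathcal D+C\ep^2/\delta^3$.

We insert these bounds in \eqref{eq:kuz2} and take $\delta=\sqrt\ep$:
\[
\int_\Pi\psi|P-u|\le C\Big(\delta+\frac\ep\delta+\frac{\ep^2}{\delta^3}\Big)\le C\sqrt\ep .
\]
Finally, $|q-P|^2+|\rho-q|^2\le C(\ep D+Q)$ by \eqref{eq:first}, \eqref{eq:AD} and \eqref{eq:quad}. Then \eqref{eq:diss}, Lemma~\ref{lem:Q} and the Cauchy-Schwarz inequality give $\int_\Pi\psi(|q-P|+|\rho-q|)\le C\sqrt\ep$. Since $\psi$ is bounded below on $[0,T]\times[-M,M]$, \eqref{eq:rate} follows. \qed

\section{Sharpness of the results}\label{sec:sharp}

\subsection{The condition on the kernel}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
By scaling we take $\ep=1$. The hypothesis forces $\gamma>0$ and provides $\zeta\in\mathbf{C}^\infty_{\mathrm c}((0,\infty))$ with $0\le\zeta\le1$ and
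\[
\int\zeta\,d\mu<\gamma Lw_0\,a,\qquad a\doteq\int\zeta w\,ds .
\]
For small $\alpha>0$ let $\rho_*=c(1-\alpha a)$, so that $1-\rho_*=\gamma La\alpha+o(\alpha)$. We choose the data
\[
\rho_-=1-\alpha\zeta(-t/\gamma),\quad\rho_0=\rho_*\quad\text{where }\tau<0,\qquad\quad\rho_-=\rho_0=1\quad\text{where }\tau>0 .
\]
They are admissible, with $z_0\equiv1$. Suppose that a solution exists on some time interval.

For data independent of $x$, the constant $\rho_*$ is a solution. By Remark~\ref{rem:local}, for $\tau<0$ and small $t>0$ we thus have $\rho=\rho_*$ and
\[
q=q_*(t)\doteq1-(1-\rho_*)\int_0^{t/\gamma}w\,ds-\alpha\int_{t/\gamma}^\infty\zeta(s-t/\gamma)\,w(s)\,ds .
\]
We compute
\[
\gamma q_*'(0+)=-(1-\rho_*)w_0+\alpha\int\zeta\,d\mu=\alpha\Big(\int\zeta\,d\mu-\gamma Lw_0a\Big)+o(\alpha).
\]
Fix $\alpha$ so small that this is negative and $v'(1-\alpha a)<0$. Then the continuous function $z_*(t)=\rho_*(1+\gamma v(q_*(t)))$ exceeds $1$ on some interval $(0,t_1]$. We take $t_1$ so small that all of the above holds up to time $t_1$ and $Lw_0t_1\le\frac12$.

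Now consider the segment $0<t<t_1$ of a line $\tau=\mathrm{const}>0$. Within a $\tau$-interval of length at most $\tau$, a backward characteristic from this segment reaches either $\{t=0\}$, where $z=1$, or $\{\tau=0\}$, where $z=z_*$. By \eqref{eq:char}, $z$ changes by $O(\tau)$ on the way, and so does $t$. Hence there is $\kappa>0$ such that, for a.e.\ small $\tau$,
\[
z\ge1-C\tau\quad\text{for a.e.\ }t\in(0,t_1),\qquad z\ge1+\kappa\quad\text{for a.e.\ }t\in(t_1/2,t_1).
\]
Let $m$ be the essential supremum of $1-\rho$ on the segment. The past data on this line equal $1$, so $\gamma(1-q)\le w_0t_1m$, and
\[
\rho=z-\gamma\rho v(q)\ge z-\gamma L(1-q)\ge z-m/2 .
\]
The first bound on $z$ now gives $m\le2C\tau$. The second then gives $\rho\ge1+\kappa-C\tau$ for $t\in(t_1/2,t_1)$. For small $\tau$ this contradicts $\rho\le1$.
\end{proof}

\subsection{The exponent}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
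Let $w(s)=e^{-s}$. Choose $v\in\mathbf{C}^2([0,1])$ with $v'<0$ and $v(r)=1/r-1$ on $[\frac14,1]$, and let $0<\gamma\le1/(3(\vm+L))$. Take $\rho_0=\frac12$ for $x<0$, $\rho_0=\frac34$ for $x>0$, and $\rho_-(t,\cdot)=\rho_0$. Then $g(\frac14)\le\frac12\le z_0\le1$ for every $\ep$. So Theorem~\ref{thm:rate} applies, and Theorem~\ref{thm:wp} gives $q\ge\frac14$.

Since $f(r)=1-r$ on $[\frac14,1]$, the entropy solution is $u=\rho_0(x+t)$. For this kernel \eqref{eq:DW} reads $\rho=q-\ep\,\partial_yq$, so $\rho v(q)=1-\rho-\ep\,\partial_y\ln q$. Therefore
\[
(\partial_t-\partial_x)(\rho-u)=\ep\,\partial_x\partial_y\ln q\qquad\text{in }\Pi .
\]
We test this with $\varphi=\alpha(t)\,\zeta((x+t)/\sqrt\ep)$, where $\alpha\in\mathbf{C}^\infty_{\mathrm c}((0,1))$ has integral one and $\zeta\in\mathbf{C}^\infty_{\mathrm c}((-1,1))$ has $\zeta'(0)=1$. This gives
\[
-\ep\int_\Pi\ln u\;\partial_x\partial_y\varphi=\int_\Pi(\rho-u)(\partial_t-\partial_x)\varphi+\ep\int_\Pi(\ln q-\ln u)\,\partial_x\partial_y\varphi .
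\]
The left side equals $\ep\ln\frac32\int_0^1\partial_y\varphi(t,-t)\,dt=(1-\gamma)\sqrt\ep\,\ln\frac32$, where $\gamma<1$. The functions $(\partial_t-\partial_x)\varphi$ and $\ep\,\partial_x\partial_y\varphi$ are bounded uniformly in $\ep\le1$ and supported in $(0,1)\times(-2,2)$. So the right side is at most $C\int_0^1\int_{-2}^2|\rho-u|+|q-u|\,dxdt$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

The condition \eqref{eq:cond} was introduced in \cite{DHSS} to obtain a maximum principle. We have shown that the same condition gives the space-time nonlocal model a full family of entropy inequalities, and that these imply convergence to the LWR model for rough data and general kernels.

Three questions are not settled here. First, for $\gamma>0$ and kernels violating \eqref{eq:cond}, such as $\mathbf{1}_{[0,1)}$, Theorem~\ref{thm:sharp}(i) shows that the density can leave $[0,1]$. It does not decide whether such solutions converge once $v$ is extended beyond $1$. Second, for $\gamma=0$ and purely singular $w'$, we obtain strong convergence of $q^\ep$ but only weak convergence of $\rho^\ep$. Third, Lemma~\ref{lem:rigid} is proved by compactness and gives no rate when $\beta=0$. A quantitative version of it would give one through Proposition~\ref{prop:kuz}.

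\end{document}
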